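# A half-ball proof of the Birindelli–Galise–Ishii cylinder theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birindelli, Galise and Ishii characterized the positivity sets of nonnegative supersolutions of $\lambda_{N-k}(D^2u)=0$ by a geometric condition on cylinders. Their main theorem says that this condition is equivalent to a viscosity inequality on the complement of the set. We prove the theorem in full generality in three short steps, by passing through a third equivalent condition: the complement never meets a flat $(k+1)$-dimensional half-ball exactly in its centre.

## 1. The theorem

Throughout, $1\le k<N$, the sets $U\subset\Omega\subset\mathbb R^N$ are open, and
$$K=\Omega\setminus U .$$
No regularity, boundedness or connectedness is assumed. The eigenvalues of a symmetric matrix $X$ are $\lambda_1(X)\le\dots\le\lambda_N(X)$. We write points as $(y,z)\in\mathbb R^k\times\mathbb R^{N-k}$.

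A *cylinder* is a set which, after a rigid motion, has the form
$$D\times\{|z|\le b\},\qquad D=\{|y|\le a\},\qquad a,b>0 .$$
Its *side* is $\partial D\times\{|z|\le b\}$.

A *half-ball* is a closed half of a flat $(k+1)$-dimensional ball, and its *centre* is the centre of that ball. After a rigid motion, it has centre $0$ and the form
$$H=\{(y,te):\ |y|^2+t^2\le r^2,\ t\ge0\},\tag{1}$$
where $r>0$ and $e\in\mathbb R^{N-k}$ is a unit vector.

**Theorem.** *The following conditions are equivalent.*

**(G)** *If $\phi\in C^2(\Omega)$, $x_0\in K$ and $\phi\le\phi(x_0)=0$ on $K$, then $\lambda_{N-k}(D^2\phi(x_0))\le0$.*

**(C)** *Every cylinder in $\Omega$ whose side and interior lie in $U$ is contained in $U$.*

**(H)** *No half-ball in $\Omega$ meets $K$ exactly in its centre.*

### Previous work

The equivalence (G) ⇔ (C) is due to Birindelli, Galise and Ishii [1, Theorem 6]. They denote the two conditions by $(\mathrm G_{\lambda_{N-k},\Omega,U})$ and $(\mathrm C_{k,\Omega,U})$. Their proof [1, §4.1] is the only earlier one I know.

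For (C) ⇒ (G), they bound $\phi$ from below on an $N$-dimensional neighbourhood by a quadratic polynomial, in general indefinite. They build a family of cylinders whose centres and radii are tuned to the gradient, the quadratic coefficients and a Lipschitz constant. They then slide the cylinder, and obtain a first contact with $K$ from the upper semicontinuity of a set-valued map.

For (G) ⇒ (C), they perturb the nonsmooth minimum of two radial functions and extract a convergent sequence of maximum points. They show that the limit lies where this minimum is smooth, and compute the spectrum of the Hessian nearby.

Related conditions occur elsewhere. For $k=N-1$, (G) says that $K$ is a $(1,0)$-set in the sense of White [6], a notion recently used by Ghomi [2]. Słodkowski [5] studied the complex analogue of (G). Pawlaschyk [4] characterized real $q$-convex open sets by a Hartogs-type continuity principle.

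### What is new

The contribution is the intermediate condition (H) and the proof it gives.

The harder implication, (C) ⇒ (G), splits into Steps 2 and 3 below. Step 2 involves no test function. Step 3 uses the test function only on a $(k+1)$-plane where its Hessian is positive definite. The remaining directions are handled by the openness of $U$. This removes the indefinite minorant, all the estimates, the tuning of constants and the sliding argument.

For (G) ⇒ (C), I keep an idea from [1]: add $\varepsilon|y|^2$ to a convex decreasing function of $|z|$. Maximizing over a slightly thicker cylinder makes one explicit smooth function sufficient. No limit and no spectral computation are needed.

Thickening a disc whose boundary lies in $U$, as in Step 2, is a classical device from the Hartogs continuity principle. No result from the cited works is used in any proof below.

Section 2 contains the whole proof of the theorem. Section 3 derives its consequences.

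## 2. Proof of the theorem

We use two standard facts.

**(a)** By the min–max principle, $\lambda_{N-k}(X)>0$ if and only if $X$ is positive definite on some $(k+1)$-dimensional subspace.

**(b)** Condition (G) applies to any $\psi$ that is $C^2$ near $x_0\in K$ and whose restriction to $K$ has a local maximum at $x_0$. Indeed, take $\phi=\chi\cdot(\psi-\psi(x_0))$, where $\chi\ge0$ is a smooth cutoff with small support that equals $1$ near $x_0$.

Each implication is proved by contraposition.

**Step 1: (G) ⇒ (C).** Suppose that $D\times\{|z|\le b\}$ violates (C), where $D=\{|y|\le a\}$. By compactness there is $c>b$ such that the cylinder $Q=D\times\{|z|\le c\}$ still lies in $\Omega$ and has its side in $U$. The set $K\cap Q=Q\setminus U$ is compact. All its points satisfy $|y|<a$ and $|z|\ge b$, and at least one has $|z|=b$. Put
$$\psi(y,z)=\varepsilon|y|^2+\frac1{|z|},\qquad\text{where }\varepsilon>0\text{ and }\ \varepsilon a^2+\frac1c<\frac1b .$$
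Let $x_0=(y_0,z_0)$ maximize $\psi$ on $K\cap Q$. Since $\psi(x_0)\ge1/b$, we have $|z_0|<c$. So $x_0$ is interior to $Q$, and $\psi|_K$ has a local maximum there. With $e=z_0/|z_0|$, the function
$$\psi(y,te)=\varepsilon|y|^2+\frac1t\qquad(t>0)$$
has positive definite Hessian in its $k+1$ variables $(y,t)$. By (a) and (b), condition (G) fails.

**Step 2: (C) ⇒ (H).** Suppose that the half-ball (1) lies in $\Omega$ and that $H\cap K=\{0\}$. Let $D=\{|y|\le r/2\}$. Then $D\times\{0\}\subset\Omega$ and $\partial D\times\{0\}\subset U$. By compactness we can fix $t\in(0,r/2]$ so small that the cylinder
$$Q=D\times\{|z-te|\le t\}$$
lies in $\Omega$ and has its side in $U$. The compact set $K\cap Q$ contains $0$. It misses the disc $D\times\{te\}$, because this disc lies in $H\setminus\{0\}$. Hence
$$b=\min\{|z-te|:(y,z)\in K\cap Q\}$$
belongs to $(0,t]$. The cylinder $D\times\{|z-te|\le b\}\subset Q$ has its side and interior in $U$, but it meets $K$. So (C) fails.

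**Step 3: (H) ⇒ (G).** Suppose that $\phi$ violates (G) at $x_0$, and translate so that $x_0=0$. By (a), $D^2\phi(0)$ is positive definite on a $(k+1)$-dimensional subspace $V$. By Taylor's formula there is a closed ball $B$ of $V$, centred at $0$ and contained in $\Omega$, such that
$$\phi(x)>D\phi(0)\cdot x\qquad\text{for all }x\in B\setminus\{0\}.$$
The linear function on the right is nonnegative on a closed half $H$ of $B$. (If it vanishes on $V$, take any half.) Thus $\phi>0$ on $H\setminus\{0\}$, whereas $\phi\le0$ on $K$. So $H\cap K=\{0\}$, and (H) fails. ∎

## 3. Consequences

### 3.1. Locality, monotonicity and slices

Three properties of (C) can be read off from (H).

- **Locality** [1, Corollary 10]. A half-ball violating (H) still violates it after being shrunk about its centre. So (C) is a local condition in $\Omega$.
- **Monotonicity** [1, Corollary 9]. A half-ball of dimension $k+2$ contains one of dimension $k+1$ with the same centre. So (C) for $k$ implies (C) for $k+1$, when $k+1<N$.
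- **Slices.** Each half-ball lies in a $(k+1)$-plane. So $(\Omega,U)$ satisfies (C) if and only if $(\Omega\cap P,U\cap P)$ satisfies (C) within $P$, with the same $k$, for every affine $(k+1)$-plane $P$.

### 3.2. Positivity sets

For completeness, we prove the link with supersolutions for the general operators $F(x,s,p,X)$ of [1].

A lower semicontinuous function $u:\Omega\to\mathbb R$ is a *supersolution* of $F=0$ if
$$F(x,u(x),D\phi(x),D^2\phi(x))\le0$$
whenever $\phi$ is $C^2$ and $u-\phi$ has a local minimum at $x$. Let $(\mathrm G_F)$ denote condition (G) with its conclusion replaced by
$$F(x_0,0,D\phi(x_0),D^2\phi(x_0))\le0 .$$
Fact (b) holds equally for $(\mathrm G_F)$.

**Proposition** (see [1, Theorems 1–3]). *Let $F$ be continuous.*

1. *Suppose that $F(x,s,tp,tX)=h(t)F(x,s,p,X)$ with $h(t)>0$, for all $t>0$. If $u\ge0$ is a supersolution, then $U=\{u>0\}$ satisfies $(\mathrm G_F)$.*
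2. *Conversely, suppose that $(\mathrm G_F)$ holds and that $F(x,s,p,X)\le F(x,0,p,X)$ for $s\ge0$. If $F$ is nondecreasing in $X$ and $F(x,0,0,0)\le0$, then the indicator function $\mathbf 1_U$ is a supersolution. If instead $F$ is independent of $x$, $\Omega=\mathbb R^N$ and $K\ne\emptyset$, then $d=\operatorname{dist}(\cdot,K)$ is a supersolution.*

Part 1 is proved by a shortened form of the argument in [1]. The proof of part 2 is theirs.

*Proof.* 1. Let $\phi$ and $x_0$ be as in $(\mathrm G_F)$. Subtracting $|x-x_0|^4$, we may assume that $\phi<0$ on $K\setminus\{x_0\}$. Let $B\subset\Omega$ be the closed ball of small radius $r$ about $x_0$.

The compact set $\partial B\cap\{\phi\ge0\}$ lies in $U$, so $u$ has a positive lower bound on it. Hence $u-t\phi>0$ on all of $\partial B$ for some $t\in(0,1]$. Since $u-t\phi$ vanishes at $x_0$, it attains its minimum over $B$ at an interior point $x_r$, and
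$$0\le u(x_r)\le t\phi(x_r)\le|\phi(x_r)| .$$
The supersolution property and homogeneity give $F(x_r,u(x_r),D\phi(x_r),D^2\phi(x_r))\le0$. As $r\to0$, we have $x_r\to x_0$ and $u(x_r)\to0$. This yields $(\mathrm G_F)$.

2. Suppose that $\mathbf 1_U-\phi$ has a local minimum at $x$. If $x\in K$, then $\phi|_K$ has a local maximum at $x$, and $(\mathrm G_F)$ gives the required inequality. If $x\in U$, then $D\phi(x)=0$ and $D^2\phi(x)\le0$, so $F(x,1,0,D^2\phi(x))\le F(x,0,0,0)\le0$.

Now suppose that $d-\phi$ has a local minimum at $x$, and let $w_0\in K$ be a point nearest to $x$. For $w\in K$ we have $d(w+x-w_0)\le|x-w_0|=d(x)$. Hence $\phi(w+x-w_0)\le\phi(x)$ for $w\in K$ near $w_0$. Applying $(\mathrm G_F)$ at $w_0$ to this translate of $\phi$ gives
$$F(d(x),D\phi(x),D^2\phi(x))\le F(0,D\phi(x),D^2\phi(x))\le0 .\qquad∎$$

The operator $F=\lambda_{N-k}(X)$ satisfies all these hypotheses on $F$. Combining the Proposition with the Theorem gives the following statement, which contains [1, Theorems 7 and 8].

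**Corollary 1.** *The set $U$ equals $\{u>0\}$ for some nonnegative supersolution $u$ of $\lambda_{N-k}(D^2u)=0$ in $\Omega$ if and only if it satisfies (C), or equivalently (H). If $\Omega=\mathbb R^N$, then $u$ can be taken continuous.*

When $K=\emptyset$, take $u\equiv1$.

### 3.3. Convexity

**Corollary 2** ([1, Theorem 11]). *For $\Omega=\mathbb R^N$ and $k=1$, condition (C) holds if and only if every connected component of $U$ is convex.*

The proof in [1] uses induction along polygonal lines and a family of growing triangles. We use instead the classical minimum principle for the boundary distance (compare [3, §2.1]).

*Proof.* Suppose that the components are convex, and let $H$ be a half-disc with centre $x$ and $H\setminus\{x\}\subset U$. The set $H\setminus\{x\}$ is connected, and $x$ is the midpoint of two of its points. So $x\in U$. Thus (H) holds, and hence so does (C).

Conversely, assume (C). We may assume $K\neq\emptyset$. Let $d=\operatorname{dist}(\cdot,K)$. We claim that every segment $[p,q]\subset U$ satisfies
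$$\min_{[p,q]}d=\min\{d(p),d(q)\}.\tag{2}$$
Otherwise the number $b=\min_{[p,q]}d>0$ is smaller than both $d(p)$ and $d(q)$. Then $b=|w-s|$ for some $w\in K$ and some $s$ strictly between $p$ and $q$. By minimality, $w-s$ is orthogonal to $q-p$. So the cylinder with axis $[p,q]$ and radius $b$ contains $w$. Its interior lies in $U$ by the definition of $b$. Its side, which consists of the two end faces, lies in $U$ because $b<\min\{d(p),d(q)\}$. This contradicts (C) and proves (2).

Now fix $p\in U$. The set $\{q\in U:[p,q]\subset U\}$ contains $p$ and is open. By (2) and the continuity of $d$, it is also relatively closed in $U$. It therefore contains the component of $p$. Since $p$ is arbitrary, every component is convex. ∎
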